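\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Mob}{\operatorname{Mob}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}

\title{Which finite $C^{0}$-actions are described by one flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turiel and Viruel asked whether, given a finite group $G$ of homeomorphisms of a connected topological $m$-manifold, there is a continuous flow whose automorphism group is $G\times\R$. We show that the answer is negative for every $m\geq 3$. For $m\geq2$, $m\neq 4$, such a flow exists if and only if the points moved by $G$-invariant flows form a connected set. For all $m\geq 2$ it exists when the action is locally linear or preserves an orientation. For all $m\geq 3$, it exists for every effective action of $G$ if and only if the involutions of $G$ lie in its Frattini subgroup.
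\end{abstract}

\maketitle

\section{Introduction}

In a broad sense, the inverse Galois problem asks which groups are the full symmetry group of an object of a given kind. For transformation groups it has a sharper form: the action is prescribed, and one looks for a flow with no symmetries besides the prescribed ones and its own time maps. Let $G$ be a finite group of homeomorphisms of a connected topological manifold $M$. A continuous flow $\Phi$ on $M$ is said to \emph{describe} $G$ if it commutes with $G$ and
$$G\times\R\longrightarrow\Aut(\Phi),\qquad (g,t)\longmapsto g\circ\Phi_t$$
is an isomorphism, where $\Aut(\Phi)$ is the group of homeomorphisms of $M$ that commute with every $\Phi_t$.

Turiel and Viruel \cite{TV1} solved the $C^\infty$ version of this problem in dimension at least two, and asked for a proof or a disproof that every finite group of homeomorphisms is described by a flow. Their smooth theorem was later extended to torus actions \cite{TV3}, and Mundet i Riera \cite{MR} showed that on a compact manifold its conclusion holds for a generic invariant gradient field. The closest work on the topological question is \cite{TV2}. It gives a positive answer for smoothable actions and for certain non-smoothable ones, among them free actions on compact $4$-manifolds.

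Here the question is answered. Call a point of $M$ \emph{mobile} if it is moved by some flow commuting with $G$, and let $\Mob(G)$ be the set of mobile points. Mobility is a local property: it means that near the point the action is a product with a line.

\begin{theorem*}
Let $G$ be a finite group of homeomorphisms of a connected topological manifold of dimension $m\geq 2$, $m\neq 4$. Then $G$ is described by a flow if and only if $\Mob(G)$ is connected.

For every $m\geq 3$, including $m=4$, there is a group of order two acting on $S^m$ that no flow describes.
\end{theorem*}

The counterexamples are reflections whose mirror is so wild that no invariant flow can move along it. Time can then be shifted on one side of the mirror only. Most of the work goes into showing that there is no other obstruction.

In dimension four the connectedness of $\Mob(G)$ is still necessary, but we prove sufficiency only for a possibly smaller set $\Reg(G)$ (Theorem \ref{thm-1}). We do not know whether the two sets can differ. This gap does not affect the next two results.

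\begin{corollary}\label{cor-1}
A finite group of homeomorphisms of a connected topological manifold of dimension at least two is described by a flow if it has odd order, or preserves an orientation, or acts locally linearly (for instance, freely).
\end{corollary}

The manifold need not be smoothable or triangulable, and in the first two cases the action may be arbitrarily wild. One can also determine the abstract groups for which the question has a positive answer. Recall that the Frattini subgroup of a finite group is the intersection of its maximal subgroups.

\begin{corollary}\label{cor-2}
Let $G$ be a finite group and $m\geq 3$. Every effective action of $G$ on a connected topological $m$-manifold is described by a flow if and only if every element of order two of $G$ belongs to the Frattini subgroup. When this fails, there is a counterexample on a closed manifold.
\end{corollary}

Thus the answer is positive for $\mathbb Z/4$ and for the quaternion group, and negative for every non-abelian finite simple group.

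The Morse functions on which \cite{TV1,TV2} rely are not available here. We use instead an open solid torus whose translates are disjoint and have dense union. It carries a transitive flow, obtained from a return map in the manner of Oxtoby and Ulam \cite{OU}. Two devices are taken from \cite{TV1,TV2}: marking a trajectory by an artificial rest point (a \emph{rivet}), and comparing time shifts at non-periodic points of common boundaries.

The paper is organized as follows. Section \ref{sec-2} lists the classical theorems we use and studies mobile points. Section \ref{sec-3} contains the criterion and Corollary \ref{cor-1}, and Section \ref{sec-4} the counterexamples and Corollary \ref{cor-2}. Two technical lemmas, whose proofs are independent of the rest, form the Appendix. General references are \cite{Br} for transformation groups and \cite{Da} for decompositions of manifolds.

\section{Preliminary notions}\label{sec-2}

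Manifolds are topological, second countable and without boundary, and all maps and flows are continuous. Throughout, $M$ is a connected manifold of dimension $m\geq2$ and $G$ is a finite group of homeomorphisms of $M$. We fix a $G$-invariant metric $d$ whose closed balls are compact. A flow is \emph{invariant} if it commutes with $G$. The isotropy group of $p$ is $G_p$, and $GA$ is the union of the translates of a set $A$.

We shall use the following known results.

\begin{enumerate}[label={\rm (C\arabic{*})}]
\item\label{C-N} (Newman \cite{Ne}; see \cite[III.9]{Br}.) A periodic homeomorphism of a connected manifold which is the identity on a non-empty open set is the identity.

\item\label{C-S} (The stable homeomorphism theorem, classical for $n\leq 3$ and due to Kirby \cite{Ki} and Quinn \cite{Q1} for $n\geq 4$; see \cite{BG} for these forms of it.) Every orientation preserving homeomorphism of $\R^n$ is isotopic to the identity. Every orientation preserving germ of homeomorphism of $(\R^n,0)$ is the germ of a homeomorphism supported in a prescribed neighborhood of $0$. Hence, given two charts around a point, the first can be reparametrized in a small neighborhood of the point so that the two become smoothly compatible near it.

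\item\label{C-O} (Oxtoby and Ulam \cite{OU}.) The transitive homeomorphisms are dense among the volume preserving homeomorphisms of $[0,1]^n$, $n\geq 2$. In particular an open $n$-ball has homeomorphisms with a dense backward orbit, both orientation preserving and orientation reversing.

\item\label{C-R} Let $Y$ be a metric space such that $Y\times\R$ is an $m$-manifold, so that $Y$ is an ANR homology manifold. If $m\leq3$, then $Y$ is a manifold \cite{Wi}. If $m\geq5$, there are an $(m-1)$-manifold $N$ and a proper cell-like surjection $\pi\colon N\to Y$ (Quinn \cite{Q1,Q2}). In that case, for every continuous $\varepsilon\colon N\to(0,\infty)$ there is a homeomorphism $k\colon N\times\R\to Y\times\R$ such that $k(z,\tau)$ is at distance less than $\varepsilon(z)$ from $(\pi(z),\tau)$ (Siebenmann \cite{Si}).

\item\label{C-K} A finite group of homeomorphisms of a surface is locally linear, and indeed smoothable (Brouwer, Ker\'ekj\'art\'o; see \cite{Ed}).
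\end{enumerate}

We also use \emph{equivariant homogeneity}: if a finite group acts freely on a manifold, any point can be moved to any other point of its component by a compactly supported equivariant isotopy. Indeed, the classes of points related in this way are open.

Let $F$ be the set of points of $M$ with trivial isotropy. It is open, and dense by \ref{C-N}. Its components will be called \emph{chambers}.

\begin{lemma}\label{lem-1}
Suppose that $F$ is the disjoint union of two non-empty open sets $F_1,F_2$. Then there are an involution $r\in G$ and a connected $r$-invariant open set $U$ such that $U\sm\Fix(r)$ has two components, $r$ interchanges them, and $r(F_1\cap U)=F_2\cap U\neq\emptyset$.

Consequently $G$ always acts transitively on the chambers. If $G$ has odd order or preserves an orientation, then $F$ is connected.
\end{lemma}

\begin{proof}
The set $Z=\ov F_1\cap\ov F_2$ is non-empty and misses $F$. Its complement is the disjoint union of the open sets $M\sm\ov F_2\supset F_1$ and $M\sm\ov F_1\supset F_2$. Choose $p\in Z$ with $H=G_p$ of least order, and a connected $H$-invariant open neighborhood $U$ of $p$ disjoint from $gU$ for $g\notin H$. By minimality $H$ fixes $Z\cap U$ pointwise. So $H$ permutes the components of $U\sm Z$, of which there are at least two.

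Let $V$ be one of them and let $1\neq h\in H$. Define $h'$ to be $h$ on $V$, to be $h^{-1}$ on $hV$ if $hV\neq V$, and to be the identity on the rest of $U$. The frontiers of $V$ and $hV$ in $U$ are fixed by $h$, so $h'$ is a non-trivial periodic homeomorphism of $U$. By \ref{C-N}, $U\sm Z$ has no component other than $V$ and $hV$. Thus there are exactly two components, and every $h\neq1$ interchanges them. It follows that $H=\{1,r\}$, and $r$ is as stated.

In particular $F_1$ is not $G$-invariant, which gives the transitivity. Finally, the map $U\to U$ equal to the identity on $U\sm rV$ and to $r$ on $rV$ is proper, misses $rV$ and covers $V$ twice. If $r$ preserved an orientation, its degree would be both $0$ and $2$.
\end{proof}

A \emph{box} at $p$ is a $G_p$-invariant open neighborhood $U$ of $p$, disjoint from $gU$ for $g\notin G_p$, together with an equivariant identification $U=S\times\R$. Here $S$ is a connected $G_p$-space, $G_p$ acts trivially on $\R$, and $p\in S\equiv S\times\{0\}$. Observe that $U\cap F=(S\cap F)\times\R$. Lemma \ref{lem-1}, applied to $U$, shows that
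\begin{equation}\label{eq-1}
G_p\text{ acts transitively on the components of }S\cap F.
\end{equation}
The box is \emph{regular} if $S\cap F$ is an $(m-1)$-manifold. A box can be made as small as desired, by replacing $S$ with a connected invariant open neighborhood of $p$ and $\R$ with an interval. This preserves regularity.

\begin{lemma}\label{lem-2}
A point $p$ is mobile if and only if there is a box at $p$. If an invariant flow $\Psi$ moves $p$, the box can be chosen so that its vertical lines are arcs of trajectories of $\Psi$.
\end{lemma}

\begin{proof}
Given a box $U$, apply Lemma \ref{lem-A1} to the vertical flow on $GU$.

For the converse we follow Whitney \cite{Wh}. Take $a>0$ with $\Psi_a(p)\neq p$ and set $u(x)=\int_0^a d(\Psi_s(x),p)\,ds$. This function is $G_p$-invariant, and
$$\tfrac{d}{dt}\,u(\Psi_t(x))=d(\Psi_{t+a}(x),p)-d(\Psi_t(x),p).$$
The derivative is positive for $x$ in some $G_p$-invariant open neighborhood $V$ of $p$ and $|t|\leq2\delta$, for some $\delta>0$. Put $S=\{x\in V: u(x)=u(p)\}$. The map $(y,t)\mapsto\Psi_t(y)$ on $S\times(-\delta,\delta)$ is injective by monotonicity, and open by the intermediate value theorem. After shrinking, it gives a box.
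\end{proof}

Let $\Reg(G)$ be the set of points having a regular box. It is $G$-invariant, and $F\subset\Reg(G)\subset\Mob(G)$.

\begin{proposition}\label{prop-1}
If $m\neq4$, then $\Reg(G)=\Mob(G)$.
\end{proposition}

\begin{proof}
For $m\leq 3$ every box is regular by \ref{C-R}. Let $m\geq5$, and let $U=S\times\R$ be a box at a point $p$ with $H=G_p\neq1$. Give $U$ the sum of the metrics of its factors. Put $A=S\sm F$ and
$$\varepsilon(y)=\tfrac14\min_{1\neq h\in H}d(y,hy),\qquad y\in S\sm A,$$
so that $0<\varepsilon(y)\leq\frac12d(y,A)$. The space $Y=(S\sm A)/H$, with the quotient metric, satisfies the hypothesis of \ref{C-R}. Take $\pi\colon N\to Y$ as there, and a homeomorphism $k$ for the function $\varepsilon\circ\pi$.

Let $\tilde N\to N$ be the pull-back of the principal $H$-covering $S\sm A\to Y$, and let $\tilde\pi\colon\tilde N\to S\sm A$ be the natural map. If $z\in\tilde N$ lies over $\bar z\in N$, exactly one point over $k(\bar z,\tau)$ is at distance less than $\varepsilon(\tilde\pi(z))$ from $(\tilde\pi(z),\tau)$. Call it $\tilde k(z,\tau)$. Then $\tilde k\colon\tilde N\times\R\to(S\sm A)\times\R$ is a continuous equivariant lift of $k$, hence a homeomorphism.

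Define $\Psi$ on $U$ by
$$\Psi_t(\tilde k(z,\tau))=\tilde k(z,\tau+t),\qquad \Psi_t(a,\tau)=(a,\tau+t)\quad(a\in A).$$
Suppose that $\tilde k(z_n,\tau_n)\to(a,\tau)\in A\times\R$ and $t_n\to t$. The inequality $\varepsilon\leq\frac12d(\cdot,A)$ forces $d(\tilde\pi(z_n),A)\to0$, and so $\varepsilon(\tilde\pi(z_n))\to0$. Therefore $(\tilde\pi(z_n),\tau_n)\to(a,\tau)$ and $\tilde k(z_n,\tau_n+t_n)\to(a,\tau+t)$. Hence $\Psi$ is a continuous $H$-invariant flow on $U$, and it moves $p$.

Lemma \ref{lem-2}, applied in $U$, gives a box at $p$ whose base is a local section of $\Psi$. The free part of that base is locally homeomorphic to the orbit space $\tilde N$. So this box is regular.
\end{proof}

\section{The main result}\label{sec-3}

By Proposition \ref{prop-1}, the criterion stated in the Introduction follows from the next theorem.

\begin{theorem}\label{thm-1}
Let $G$ be a finite group of homeomorphisms of a connected manifold $M$ of dimension $m\geq2$.
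\begin{enumerate}[label={\rm (\alph{*})}]
\item If $G$ is described by a flow, then $\Mob(G)$ is connected.
\item If $\Reg(G)$ is connected, then $G$ is described by a flow.
\end{enumerate}
\end{theorem}

Let $\ell$ be the order of $G$. For any invariant flow $\Phi$ and any $g\in G$, taking $\ell$-th powers shows that
\begin{equation}\label{eq-2}
g\Phi_t(x)=x\quad\Longrightarrow\quad\Phi_{\ell t}(x)=x.
\end{equation}

We first prove (a). Let $\Phi$ describe $G$, and let $R\subset\Mob(G)$ be the open set of points moved by $\Phi$. It suffices to show that $R$ is dense and connected. If $M\sm R$ contained a ball, every homeomorphism supported in the ball would commute with $\Phi$. This is impossible, since the maps $g\Phi_t$ have only finitely many restrictions to $M\sm R$.

Suppose now that $R$ is the disjoint union of two open sets $R_1\ni x_1$ and $R_2\ni x_2$. For any $s\in\R$, the map equal to $\Phi_s$ on $R_1$ and to the identity elsewhere is in $\Aut(\Phi)$, because the frontier of $R_1$ consists of rest points. So it equals some $g\Phi_t$. By \eqref{eq-2}, $\Phi_{\ell(t-s)}(x_1)=x_1$ and $\Phi_{\ell t}(x_2)=x_2$. Each $x_i$ has only countably many periods, so only countably many $s$ are possible. This contradiction proves (a).

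For $m=2$, part (b) follows from \ref{C-K} and \cite[Corollary 1.2]{TV2}, according to which smoothable finite groups are described by a flow. From now on $m\geq3$ and $\Reg(G)$ is connected. Fix a chamber $C$, with stabilizer $G_C$.

\begin{lemma}\label{lem-3}
The group $G$ is generated by $G_C$ and the groups $G_p$ with $p\in\ov C\cap\Reg(G)$.
\end{lemma}

\begin{proof}
Let $L$ be the subgroup they generate. Suppose that $p\in\Reg(G)$ lies in $g\ov C\cap g'\ov C$. By \eqref{eq-1}, $g'C=hgC$ for some $h\in G_p$. As $g^{-1}hg\in G_{g^{-1}p}\subset L$, we get $g'L=gL$. So the sets $gL\ov C\cap\Reg(G)$, indexed by $G/L$, form a finite partition of $\Reg(G)$ into non-empty closed sets. Hence $L=G$.
\end{proof}

Choose $p_0\in C$ and $p_1,\dots,p_k\in\ov C\cap\Reg(G)$ such that $G_C,G_{p_1},\dots,G_{p_k}$ generate $G$. Sliding these points along the vertical lines of their boxes, we may assume that they lie in different $G$-orbits. Take regular boxes $U_j=S_j\times\R$ at $p_j$ such that the sets $GU_j$ are pairwise disjoint. In each $S_j$ take a connected $G_{p_j}$-invariant open neighborhood $S'_j$ of $p_j$ whose closure is a compact proper subset of $S_j$. Put
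$$S=\bigcup_jGS_j,\qquad S'=\bigcup_jGS'_j.$$
Then $\bigcup_jGU_j=S\times\R$, with $G$ acting on the first factor. For $a>0$ let
$$K_a=\ov{S'}\times[-a,a].$$
The sets $W_j=S'_j\times(-1,1)$ and their translates will be called \emph{gates}.

\begin{lemma}\label{lem-4}
The set $C\sm K_a$ is connected.
\end{lemma}

\begin{proof}
The non-empty $G_{p_j}$-invariant open set $S_j\sm\ov{S'_j}$ meets $F$. By \eqref{eq-1} it meets every component $\Sigma$ of $S_j\cap F$. Hence $(\Sigma\times\R)\sm K_a$ is connected, since its upper and lower parts are joined by a whole vertical line. Thus every component of the open neighborhood $C\cap(S\times\R)$ of $C\cap K_a$ stays connected when $K_a$ is removed. A separation of $C\sm K_a$ would then give a separation of $C$, by adding each of these components to the side that it meets.
\end{proof}

The main step is the following. A flow is called \emph{vertical} on a subset of $S\times\R$ if it is given there by $(y,\tau)\mapsto(y,\tau+t)$.

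\begin{proposition}\label{prop-2}
There are an open set $T\subset C$ and an invariant flow $\psi$ on $GT$, without rest points, such that:
\begin{enumerate}[label={\rm (\arabic{*})}]
\item The sets $gT$, $g\in G$, are pairwise disjoint, and $GT$ is dense in $M$.
\item $GT\cap K_1=V'\times[-1,1]$ for an open set $V'\subset S'$, and $\psi$ is vertical there.
\item $T$ meets $W_1,\dots,W_k$, and it meets $gW_0$ for every $g\in G_C$.
\item Every trajectory runs through segments $\{y\}\times[-1,1]$, $y\in V'$, at arbitrarily large times.
\item The backward trajectory of some $q\in T$ is dense in $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build a thin solid torus passing through the gates, and then enlarge it twice.

\smallskip
\emph{Step 1: a closed curve.} Choose points $y_1,\dots,y_n\in S'\cap C$ in different $G$-orbits, one in $gS'_0$ for each $g\in G_C$ and one in $S'_j$ for each $j\geq1$. By regularity there are disjoint Euclidean charts $D_i\subset S'\cap C$ centered at the $y_i$. The sets $D_i\times\R$ are charts of $M$. Let $I_i=\{y_i\}\times[-3,3]$, with lower end $a_i$ and upper end $b_i$.

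There is a chart $Q\cong\R^m$ in $C\sm K_2$ which is disjoint from its other translates and contains all the $a_i$ and $b_i$. Indeed, start with a small chart, and move $2n$ of its points onto them one at a time. This is possible by equivariant homogeneity, since $C\sm K_2$ is connected and remains so after deleting finitely many points. By \ref{C-S} we may assume that $Q$ and $D_i\times\R$ are smoothly compatible near $a_i$ and $b_i$.

The set $\Gamma=Q\cap\bigcup_iGI_i$ is closed in $Q$ and has dimension $1\leq m-2$. So $Q\sm\Gamma$ is connected \cite[Theorem IV 4]{HW}. Near $a_i$ and near $b_i$, the set $\Gamma$ is a smooth arc ending at that point. As $m\geq3$, there are pairwise disjoint smooth embedded arcs $J_i\subset Q$ from $b_i$ to $a_{i+1}$ (indices modulo $n$) which meet $\Gamma$ only at their ends and prolong the segments vertically near these ends. Then
$$c=I_1\cup J_1\cup\dots\cup I_n\cup J_n$$
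is a simple closed curve in $C$, disjoint from its other translates, and $c\cap K_2=\bigcup_i\{y_i\}\times[-2,2]$.

\smallskip
\emph{Step 2: a thin torus.} Small neighborhoods of $\bigcup I_i$ in $\bigcup D_i\times\R$ and of $\bigcup J_i$ in $Q$ overlap only where the charts are compatible. So a neighborhood of $c$ has a smooth structure in which $c$ is smooth. Give it a Riemannian metric which is the Euclidean metric of $D_i\times\R$ near $\{y_i\}\times[-\frac52,\frac52]$. Let $T_0$ be the open tubular neighborhood of $c$ of small radius $\eta$. By compactness, $T_0$ is disjoint from its other translates and
$$GT_0\cap K_2=V\times[-2,2],\qquad V=\bigcup_iGB_i,$$
where $B_i\subset D_i$ is the open ball of radius $\eta$ about $y_i$.

Parallel transport in the normal bundle of $c$ defines a flow on $T_0$ which is vertical on $T_0\cap K_2$. Its first return map to a normal ball $B$ over a point of $J_1$ is an orthogonal map $\sigma$. Since $\dim B\geq2$, \ref{C-O} gives a homeomorphism $P$ of $B$ with a dense backward orbit such that $\sigma^{-1}P$ preserves the orientation. By \ref{C-S}, $\sigma^{-1}P$ is isotopic to the identity. Over a short subarc of $J_1$ starting at $B$, replace the flow lines by the tracks of such an isotopy. The new flow is a suspension of $P$, and it is still vertical on $T_0\cap K_2$. Extend it equivariantly to $GT_0$.

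\smallskip
\emph{Step 3: filling the gates.} The group $G$ acts freely on the manifold $S'\cap F$. By \eqref{eq-1}, applied to the boxes $S'_j\times\R$, the set $V$ meets all its components. Lemma \ref{lem-A2}, with $K=\emptyset$, gives equivariant open embeddings $e_s\colon V\to S'\cap F$, $0\leq s\leq1$, such that $e_0$ is the inclusion and $V'=e_1(V)$ is dense in $S'$.

Take $\chi\colon\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-\frac32,\frac32]$. Define $E\colon GT_0\to F$ by
$$E(y,\tau)=(e_{\chi(\tau)}(y),\tau)\quad\text{on }V\times[-2,2],$$
and as the identity elsewhere. This map is continuous and equivariant. It is injective because it sends $GT_0\cap K_2$ injectively into $K_2$. By invariance of domain it is an open embedding.

Put $T_1=E(T_0)$ and transport the flow by $E$. Then $T_1$ is disjoint from its other translates and satisfies (2)--(5). For (3), note that $e_1(y_i)$ and $y_i$ lie in the same component of $S'$. Moreover $GT_1\cap K_1$ is dense in $K_1$.

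\smallskip
\emph{Step 4: filling the rest.} By Lemmas \ref{lem-1} and \ref{lem-4}, $GT_1$ meets every component of $F\sm K_1$. Apply Lemma \ref{lem-A2} to the manifold $F$, the closed set $F\cap K_1$ and the open set $GT_1$. We obtain an equivariant open embedding $E'\colon GT_1\to F$ which is the identity on $GT_1\cap K_1$ and sends no other point into $K_1$. Its image is dense in $F\sm K_1$, and hence in $M$. The set $T=E'(T_1)$, with the transported flow, satisfies (1)--(5).
\end{proof}

We can now define the flow. By (2), the flow $\psi$ and the vertical local flow of $S'\times(-1,1)$ agree where both are defined. Together they give an invariant local flow without rest points on $GT\cup(S'\times(-1,1))$. Restrict it to
$$O=\bigl(GT\cup(S'\times(-1,1))\bigr)\sm Gq.$$
By Lemma \ref{lem-A1} there is an invariant flow $\Phi$ on $M$ which has the same oriented trajectories in $O$ and fixes $M\sm O$. The points of $Gq$ are its rivets. Every trajectory of $\Phi$ is of one of the following kinds:
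\begin{enumerate}[label={\rm (\roman{*})}]
\item a rest point;
\item a segment $\{y\}\times(-1,1)$ with $y\in S'\sm V'$;
\item a trajectory containing a whole forward half-trajectory of $\psi$;
\item a translate $g\gamma$ of $\gamma=\{\psi_s(q):s<0\}$.
\end{enumerate}

Let $f\in\Aut(\Phi)$.

\begin{lemma}\label{lem-5}
For every $g\in G$ there are $u_g\in G$ and $t_g\in\R$ such that $f=u_g\Phi_{t_g}$ on $g\ov T$.
\end{lemma}

\begin{proof}
Trajectories of kinds (i) and (ii) are nowhere dense. By (4), those of kind (iii) do not converge as $t\to+\infty$. On the other hand $g\gamma$ is dense in $gT$ and converges to $gq$. Therefore $f$ permutes the translates of $\gamma$. Fix $x\in g\gamma$ and write $f(x)=u_g\Phi_{t_g}(x)$. The maps $f$ and $u_g\Phi_{t_g}$ commute with $\Phi$, so they agree on $g\gamma$, and then on its closure.
\end{proof}

\begin{lemma}\label{lem-6}
The number $t_g$ does not depend on $g$.
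\end{lemma}

\begin{proof}
Let $W$ be a gate, and suppose that $x\in W\cap g\ov T\cap g'\ov T$ with $g\neq g'$. The translates of $T$ are open and disjoint, so $x\notin GT$. Thus the trajectory of $x$ is of kind (ii), and is not periodic. From $u_g\Phi_{t_g}(x)=u_{g'}\Phi_{t_{g'}}(x)$ and \eqref{eq-2} we get $t_g=t_{g'}$. Now $W$ is connected and is covered by the finitely many closed sets $g\ov T$. Hence $t_g$ has the same value for all $g$ such that $gT$ meets $W$.

By (3), both $gT$ and $ghT$ meet $gW_0$ if $h\in G_C$, and both meet $gW_j$ if $h\in G_{p_j}$. So $t_{gh}=t_g$ for all $g\in G$ and all $h$ in a generating set of $G$.
\end{proof}

Call this number $t$, and put $f'=u_1^{-1}f\Phi_{-t}$. On each $g\ov T$ the map $f'$ coincides with an element of $G$. So $f'$ permutes the points of every $G$-orbit, and $(f')^{\ell!}=\Id$. As $f'$ is the identity on $T$, \ref{C-N} gives $f'=\Id$. That is, $f=u_1\Phi_t$.

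Finally, suppose $g\Phi_t=\Id$. Then \eqref{eq-2}, at a point of $\gamma$, gives $t=0$, and so $g=1$. This completes the proof of Theorem \ref{thm-1}.

\begin{corollary}\label{cor-3}
Let $\Lambda$ be the open set of points $p$ near which the action of $G_p$ is conjugate to a linear one. If $\Lambda$ is connected, then $G$ is described by a flow. For $m=3$ one has $\Mob(G)\subset\Lambda$, and the converse holds as well.
\end{corollary}

\begin{proof}
In an orthogonal representation, the splitting $v^\perp\oplus\R v$ gives a regular box at any $v\neq0$. So $\Lambda\sm\Reg(G)$ is closed and discrete in $\Lambda$. If $\Lambda$ is connected, so is the dense set $\Lambda\cap\Reg(G)$, and hence so is $\Reg(G)$.

For $m=3$ the base of any box is a surface by \ref{C-R}, and \ref{C-K} gives $\Mob(G)\subset\Lambda$. As $\Mob(G)$ is dense, the converse follows from Theorem \ref{thm-1}(a).
\end{proof}

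\begin{proof}[Proof of Corollary \ref{cor-1}]
The locally linear case is contained in Corollary \ref{cor-3}. In the other two cases the dense set $F\subset\Reg(G)$ is connected by Lemma \ref{lem-1}, so $\Reg(G)$ is connected.
\end{proof}

\section{Actions that no flow describes}\label{sec-4}

\begin{theorem}\label{thm-2}
For every $m\geq3$ there is an involution $r$ of $S^m$ such that no fixed point is mobile and $S^m\sm\Fix(r)$ is the disjoint union of two non-empty open sets $\Omega$ and $r\Omega$. Consequently no flow describes the group $\{1,r\}$.
\end{theorem}

The last assertion follows from Theorem \ref{thm-1}(a). Both constructions below use the following notion. A closed subset $Z$ of a space is \emph{wild at} $z\in Z$ if, for some neighborhood $U$ of $z$, every neighborhood of $z$ contains a loop of $U\sm Z$ which is not null-homotopic in $U\sm Z$.

\begin{proof}[Proof for $m\geq4$]
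The mirror is a simplified form of the rigid spaces of Ancel and Singh \cite{AS}; see also \cite{ADS}. Put $n=m-1\geq3$. There is an arc in $\R^n$ whose complement is not simply connected \cite{FA,Bl}. Choose pairwise disjoint similar copies $A_1,A_2,\dots$ of it, with diameters tending to zero and with dense union. Let $\pi\colon\R^n\to X$ collapse each $A_i$ to a point. A theorem of Meyer \cite{Me} (see also \cite[Section 2]{HR}) states that the quotient of $\R^n$ by a null sequence of disjoint cells, multiplied by $\R$, is homeomorphic to $\R^{n+1}$. So $X\times\R\cong\R^m$.

In particular $X$ is an ANR. As $\pi$ is proper and cell-like, $\pi^{-1}(U)\to U$ is a homotopy equivalence for every open $U\subset X$ \cite{La}. Hence $\{x\}$ fails to be wild at $x$ exactly when every neighborhood $U$ of $A=\pi^{-1}(x)$ contains a neighborhood $V$ of $A$ such that the loops of $V\sm A$ are null-homotopic in $U\sm A$.

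This condition holds if $A$ is a point, since $n\geq3$. It fails if $A=A_i$. Otherwise any singular disc with boundary in $\R^n\sm A_i$ could be cut along curves in $V\sm A_i$ and filled in again off $A_i$, and $\R^n\sm A_i$ would be simply connected. So the wild points of $X$ form a countable dense set.

Let $r$ be the extension of $(x,\tau)\mapsto(x,-\tau)$ to the one-point compactification $S^m$ of $X\times\R$, and let $\Omega=X\times(0,\infty)$. A flow commuting with $r$ restricts to a flow on the space $\Fix(r)=X\cup\{\infty\}$. This flow preserves the set of wild points of that space. The set is countable, so each of its points is at rest. It is dense, so all of $\Fix(r)$ is at rest.
\end{proof}

\begin{proof}[Proof for $m=3$]
Bing \cite{Bi} proved that the double of the solid Alexander horned sphere is $S^3$. The involution interchanging the two halves fixes a $2$-sphere. It is locally a linear reflection at all fixed points outside a Cantor set, and the fixed sphere is wild at the points of that Cantor set. Remove a small round ball centered at a linear fixed point. By the generalized Schoenflies theorem we obtain an involution $\beta$ of the closed $3$-ball which is the linear reflection on the boundary. We shall insert copies of $\beta$ densely along a mirror.

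Let $r_0$ be a linear reflection of $S^3$ and $\Omega_0$ one of its sides. Suppose that $r_n$ and $\Omega_n$ have been constructed. Choose finitely many disjoint closed balls, the \emph{balls of stage $n$}, such that:
\begin{itemize}
\item each is a round ball centered on the mirror, in a chart where $r_n$ is a linear reflection, and has diameter less than $2^{-n}$;
\item they miss the boundaries of all earlier balls and all the Cantor sets inserted so far;
\item every point of $\Fix(r_n)$ is within $2^{-n}$ of one of them.
\end{itemize}
This is possible because the excluded part of the sphere $\Fix(r_n)$ is a finite union of circles and Cantor sets. Obtain $r_{n+1}$ by replacing $r_n$ with a copy of $\beta$ in each of these balls. Let $\Omega_{n+1}$ be the side of $\Fix(r_{n+1})$ which agrees with $\Omega_n$ outside their interiors.

Any two of the balls are nested or disjoint. The $r_n$ converge uniformly to an involution $r$, which preserves each ball and is a reflection on its boundary. Every ball meets $\Fix(r)$ and the diameters tend to zero, so the balls form a locally finite family in $S^3\sm\Fix(r)$. Near each point of that set, $r_n$ and $\Omega_n$ are therefore eventually constant. This gives an open set $\Omega$ with $S^3\sm\Fix(r)=\Omega\sqcup r\Omega$.

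Let $w$ belong to one of the Cantor sets of $r_n$. We claim that $\Fix(r)$, like $\Fix(r_n)$, is wild at $w$. Let $\mathcal B$ consist of the maximal balls among those of stages $\geq n$. They are disjoint, they miss $w$, and $r_n$ is linear on each of them. Outside their interiors, $r=r_n$ and $\Omega=\Omega_n$. For $B\in\mathcal B$, each half of $B\sm\Fix(r_n)$ is convex, hence an absolute retract. So there is a continuous map
$$\kappa\colon S^3\sm\Fix(r)\longrightarrow S^3\sm\Fix(r_n)$$
which is the identity outside the interiors of these balls and sends $B\sm\Fix(r)$ into $B$.

Take a small loop of $S^3\sm\Fix(r_n)$ near $w$. It meets finitely many $B\in\mathcal B$, and in each of them it can be pushed into $\partial B$ within $B\sm\Fix(r_n)$. It then lies in $S^3\sm\Fix(r)$ and is fixed by $\kappa$. If $\Fix(r)$ were not wild at $w$, the new loop would contract near $w$ in $S^3\sm\Fix(r)$. Applying $\kappa$, it would contract in $S^3\sm\Fix(r_n)$. All these homotopies stay near $w$, because the balls of $\mathcal B$ that come close to $w$ are small. This contradicts the wildness of $\Fix(r_n)$ at $w$, and proves the claim.

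For every $n$, a point of $\Fix(r)$ either lies in a ball of stage $\geq n$ or belongs to $\Fix(r_n)$. In both cases it is within $2^{1-n}$ of an inserted Cantor set. So $\Fix(r)$ is wild at a dense set of its points. If $r$ were linear near a fixed point, $\Fix(r)$ would be a plane there, since it separates $\Omega$ from $r\Omega$. But a plane is nowhere wild. By Corollary \ref{cor-3}, no fixed point is mobile.
\end{proof}

Note that Bing's own involution is described by a flow, by Corollary \ref{cor-3}.

\begin{proof}[Proof of Corollary \ref{cor-2}]
Suppose that every involution lies in the Frattini subgroup. Consider an effective action of $G$ and a chamber $C$. If $G_C\neq G$, choose a maximal subgroup $L\supset G_C$. Lemma \ref{lem-1}, with $F_1=LC$, gives an involution outside $L$, a contradiction. So $F=C$. Then $\Reg(G)$ is connected and Theorem \ref{thm-1} applies.

Conversely, let $L$ be a maximal subgroup and $\rho\notin L$ an involution. Let $\rho$ act on $S^m$ as in Theorem \ref{thm-2}. Let $N$ be a closed connected $m$-manifold with a free action of $L$, for instance a covering of a connected sum of copies of $S^1\times S^{m-1}$. Choose small coordinate balls in $N$ and in $\Omega$. Let $M$ be the equivariant connected sum of
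$$G\times_LN\qquad\text{and}\qquad G\times_{\langle\rho\rangle}S^m$$
along the free $G$-orbits of these two balls. It is a closed manifold with an effective action of $G$, and it is connected because $L$ and $\rho$ generate $G$.

The points with non-trivial isotropy are those of the copies of $\Fix(r)$. Mobility is local by Lemma \ref{lem-2}, so $\Mob(G)=F$. Assigning $gL$ to the points that come from $gN$ or from $g\Omega$ defines a locally constant surjection $F\to G/L$. Hence $\Mob(G)$ is not connected, and no flow describes the action.
\end{proof}

\begin{remark}
The theorem of \cite{TV3} on smooth torus actions has no topological analogue, even for free actions. Let $X$ be the space constructed above, which carries no non-trivial flow. The circle acts freely on the manifold $X\times S^1$. A flow commuting with this action induces a flow on $X$, so it preserves and rotates every fiber. It therefore commutes with $(x,z)\mapsto(x,b(x)z)$ for every map $b\colon X\to S^1$.
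\end{remark}

\section{Appendix}\label{sec-A}

The first lemma is a topological counterpart of the slowing down of vector fields in the Appendix of \cite{TV1}.

\begin{lemma}\label{lem-A1}
Let $\psi$ be an invariant local flow on a $G$-invariant open set $O\subset M$. Then there is an invariant flow $\Phi$ on $M$ which fixes every point of $M\sm O$ and whose oriented trajectories in $O$ are those of $\psi$.
\end{lemma}

\begin{proof}
For $x\in O$ let $B_x$ be the closed ball about $x$ of radius $\frac12\min\{1,d(x,M\sm O)\}$. By a partition of unity, there is a continuous $\delta\colon O\to(0,\infty)$ such that $\psi_s(x)$ is defined and lies in $B_x$ for $|s|\leq\delta(x)$. The points $x$ for which $B_x$ meets a given compact subset of $O$ form a relatively compact subset of $O$. So there is a continuous $G$-invariant function $\lambda$ on $O$ with $\lambda(y)\geq1/\delta(x)$ whenever $y\in B_x$.

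Change the time by setting
$$\Phi_t(x)=\psi_s(x),\qquad\text{where }t=\int_0^s\lambda(\psi_u(x))\,du.$$
This is an invariant local flow with the same oriented trajectories. For every $x\in O$ and $|t|\leq1$, the point $\Phi_t(x)$ is defined and lies in $B_x$. Hence $\Phi$ is complete. Moreover $d(\Phi_t(x),x)\leq d(x,M\sm O)$ for $|t|\leq1$, so its extension by the identity is continuous.
\end{proof}

The second is an equivariant form of the stretching argument that produces dense open cells in manifolds; compare Brown \cite{Bro}.

\begin{lemma}\label{lem-A2}
Let $G$ act freely on a manifold $N$. Let $K\subset N$ be closed and invariant, and let $V\subset N$ be an invariant open set meeting every component of $N\sm K$. Then there is a continuous family of equivariant open embeddings $e_s\colon V\to N$, $0\leq s\leq1$, such that:
\begin{enumerate}[label={\rm (\alph{*})}]
\item $e_0$ is the inclusion;
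\item every $e_s$ is the identity on $V\cap K$ and sends $V\sm K$ into $N\sm K$;
\item $e_1(V)\sm K$ is dense in $N\sm K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a dense sequence $x_1,x_2,\dots$ in $N\sm K$ and compact sets $V_1,V_2,\dots\subset V$ whose interiors cover $V$. We construct an equivariant isotopy $h_s$ of $N$, $s\geq0$, fixed on $K$ and with $h_0=\Id$, together with compact invariant sets $\emptyset=L_0\subset L_1\subset\dots\subset V$, such that
$$V_n\subset L_n,\qquad x_n\in h_n(L_n),\qquad h_s=h_n\text{ on }L_n\text{ for }s\geq n.$$

Assume this is done up to $n-1$, and put $z=h_{n-1}^{-1}(x_n)$. If $z\in L_{n-1}$, let $v=z$ and $u_s=\Id$. Otherwise let $Z$ be the component of $z$ in $N\sm(K\cup L_{n-1})$. Either $Z$ is a component of $N\sm K$, or its closure meets $L_{n-1}$. In both cases $Z$ contains a point $v\in V$. By equivariant homogeneity there is an equivariant isotopy $u_s$, compactly supported in $N\sm(K\cup L_{n-1})$, with $u_0=\Id$ and $u_1(v)=z$. Now set
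$$h_{n-1+s}=h_{n-1}\circ u_s\quad(0\leq s\leq1),\qquad L_n=L_{n-1}\cup G(V_n\cup\{v\}).$$

Let $e_s$ be the restriction of $h_{s/(1-s)}$ to $V$ for $s<1$. On every compact subset of $V$ this family is constant for $s$ close to $1$. So it extends continuously to $s=1$ by an equivariant open embedding $e_1$. Properties (a) and (b) are clear, and (c) holds because $e_1(V)$ contains every $x_n$.
\end{proof}

\end{document}
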